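# Critical thresholds beyond odd circuits, and a disproof of the Geelen–Nelson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson proved that dense binary matroids with no circuit of a fixed odd length at least five have bounded critical number. We determine exactly which graphic and cographic matroids can replace the odd circuit, confirming their conjectured answer for these classes. For all matroids without a Fano minor, we characterise the possible replacements by a Turán condition in the hypercube. We also show that the conjectured answer is false in general, even for regular matroids. Finally, for every $c\ge2$, the matroids of critical number $c$ have infinitely many critical thresholds, rather than the conjectured three.

## 1. Introduction

A *matroid* here is a simple binary matroid, viewed as a finite set $M$ of nonzero vectors over $\mathbb F_2$. It has span $\langle M\rangle$, rank $r(M)$ and *density* $|M|/2^{r(M)}$. Its *critical number* $\chi(M)$ is the least codimension of a subspace disjoint from $M$.

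An *embedding* of $N$ in $M$ is an injective linear map $\langle N\rangle\to\langle M\rangle$ taking $N$ into $M$. If there is none, $M$ is *$N$-free*. The *critical threshold* $\theta(N)$ is the infimum of the $\alpha>0$ for which $N$-free matroids of density at least $\alpha$ have bounded critical number.

### Previous results

The main theorem of Geelen and Nelson [5] is that odd circuits of length at least five have threshold $0$. In [4] they proved that the triangle has threshold $1/4$, and that
$$1-2^{2-c}\le\theta(N)\le1-2^{1-c}\qquad\text{when }\chi(N)=c\ge2.\tag{1}$$
Tidor [13] proved that $\theta(\mathrm{PG}(c-1,2))=1-3\cdot2^{-c}$. Luo [10] proved that an affine geometry with one point added at infinity has threshold $1/4$. Related classifications are known for graphs [1] and for single linear equations over large prime fields [9].

Call $I\subseteq N$ a *splitting* if $I$ is independent and $I=N\cap\ker\ell$ for some linear functional $\ell$. Call the splitting *even* if every odd circuit of $N$ has at least four elements outside $I$. Geelen and Nelson conjectured a formula for $\theta$ [4, Conjectures 5.1 and 5.2] and proved that it is a lower bound. Their conjecture includes these two assertions.

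* **(A)** $\theta(N)=0$ if and only if $N$ has an even splitting.
* **(B)** If $\chi(N)=c\ge2$, then $\theta(N)=1-i2^{-c}$ for some $i\in\{2,3,4\}$.

### Patterns

A *pattern* on a finite set $I$ is a finite family $\mathcal F=(F_p)_{p\in P}$ of nonempty subsets of $\mathbb F_2^I$, each considered up to translation. For a tuple of vectors $x=(x_i)_{i\in I}$ and $z\in\mathbb F_2^I$, write $x(z)=\sum_i z_ix_i$.

A set $A\subseteq\mathbb F_2^n$ *contains* $\mathcal F$ if there is one tuple $x$ of distinct standard basis vectors such that $A$ contains a translate of each $x(F_p)$. The pattern is *null* if for every $\delta>0$ there is an $s$ such that every subset of $\mathbb F_2^s$ of density at least $\delta$ contains it. By averaging, any larger $s$ then works too. For a single set, this says that its vertex Turán density in the hypercube [6] is zero.

A pattern is *even* if any two points of the same member are at even Hamming distance. Null patterns are even, because the vectors of even weight have density $1/2$. A pattern of singletons is null.

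Let $I$ be an independent flat of $N$. Choose coordinates $\langle N\rangle=\mathbb F_2^I\oplus\mathbb F_2^m$ in which $I$ is the standard basis of the first summand. Then
$$N\setminus I=\bigcup_{p\in P}F_p\times\{p\},\tag{2}$$
where $P\subseteq\mathbb F_2^m\setminus\{0\}$ is the simplification of $N/I$. We call the sets $F_p$ the *fibres*, and call $I$ *null* if their pattern is null. We write $\chi(N/I)=\chi(P)$.

The splittings are exactly the independent flats with $\chi(N/I)\le1$. Every circuit has a positive even number of elements outside a splitting $I$. A circuit with exactly two consists of two points of one fibre and the subset of $I$ on which they differ. So a splitting is even exactly when its pattern is even.

### New results

**Theorem 1.** Let $N$ have no Fano minor, and let $I\ne N$ be a null independent flat of $N$. Put $k=\chi(N/I)$ and $m=r(N)-|I|$. For every $\varepsilon>0$ there are $C$ and $\beta>0$ with the following property. If $M$ has density at least $1-2^{1-k}+\varepsilon$ and $\chi(M)>C$, then there are at least $\beta2^{m\,r(M)}$ embeddings of $N$ in $M$ that all agree on $I$.

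When $N$ is an odd circuit of length at least five and $|I|=1$, the fibres are singletons and $k=1$. This case is the main theorem of [5], including its counting form.

More generally, suppose that $N$ is triangle-free, has no Fano minor, and satisfies $\chi(N\setminus e)<\chi(N)=c$ for some $e$, where $c\ge2$. A subspace of codimension $c-1$ avoiding $N\setminus e$ must contain $e$, so $\chi(N/e)=c-1$. The fibres over $\{e\}$ are singletons. Theorem 1 and (1) therefore give the exact value $\theta(N)=1-2^{2-c}$.

**Theorem 2.**

1. Every matroid $N$ with $\theta(N)=0$ has a null splitting.
2. If $N$ has no Fano minor, then $\theta(N)=0$ if and only if $N$ has a null splitting.
3. If $N$ is graphic or cographic, then $\theta(N)=0$ if and only if $N$ has an even splitting.

Thus the cycle matroid of a graph $G$ has threshold zero exactly when $V(G)$ has a 2-colouring in which no cycle is monochromatic and no odd cycle has exactly two bichromatic edges.

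Let $N_{c,t}\subseteq\mathbb F_2^{t+c-1}$ consist of a basis of a $t$-dimensional subspace together with all vectors outside that subspace. It contains $\mathrm{PG}(c-1,2)$ and avoids a hyperplane of the subspace, so its critical number is $c$.

**Theorem 3.** Both (A) and (B) are false. More precisely:

1. For $c\ge2$, $t\ge4$ and $d=\lfloor t/2\rfloor+1$,
$$1-2^{2-c}+2^{1-c}\Big(\frac d{d+1}\Big)^2\le\theta(N_{c,t})<1-2^{1-c}.$$
Hence infinitely many thresholds occur for each critical number $c\ge2$.
2. There are matroids with an even splitting whose thresholds are arbitrarily close to $1/2$.
3. There is a regular matroid with an even splitting and positive threshold.

For example, $N_{2,4}$ has rank 5 and 20 elements, and $9/32\le\theta(N_{2,4})<1/2$.

We do not determine $\theta(N_{c,t})$ exactly, and we do not know whether the Fano hypothesis in Theorem 2(2) can be removed. Standard matroid facts used below are in [11].

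## 2. Proof of Theorem 1

For a pattern $\mathcal F$, a subset $A$ of a finite binary vector space $V$, and $x\in V^I$, put
$$g_{p,x}(y)=\prod_{z\in F_p}1_A(y+x(z)),\qquad g_x=(g_{p,x})_{p\in P}.$$
For a subspace $H$, put $E_Hf(y)=\mathbb E_{h\in H}f(y+h)$.

**Lemma 4.** For every null pattern $\mathcal F$ and $\delta>0$ there is an $s$ with the following property. Let $S\subseteq V$ be an independent set of size $s$, and let $H=\langle S\rangle$. If $A$ has density at least $\delta$ in each of the cosets $y_p+H$, $p\in P$, then
$$\sum_{x:I\hookrightarrow S}\ \prod_{p\in P}E_Hg_{p,x}(y_p)\ge2^{-s|P|}.$$

*Proof.* Take $s$ from the definition of nullity, for density $\delta^{|P|}$. By averaging, there are $h_p\in H$ such that $H\cap\bigcap_p(A+y_p+h_p)$ has density at least $\delta^{|P|}$ in $H$. This set contains $\mathcal F$ with respect to the basis $S$. So for some injection $x$, each $g_{p,x}$ equals $1$ somewhere on $y_p+H$. ∎

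For the rest of this section, let $N$ and $I$ be as in Theorem 1. Use the coordinates (2) and put $t=|I|$. For $i\in I$, let $D_i$ be the set of $p\in P$ for which coordinate $i$ is not constant on $F_p$.

**Lemma 5.**

(a) Each $D_i$ is linearly independent.

(b) For each $p\in P$ there are linear functionals $\phi,\psi$ on $\mathbb F_2^m$ such that $p$ is the only element of $P$ on which both equal $1$.

*Proof.* (a) Suppose that $\{p_1,\dots,p_h\}\subseteq D_i$ is a circuit, so $h\ge3$. In $\mathbb F_2\oplus\mathbb F_2^m$, the contraction $N/(I-i)$ contains $(1,0)$ and all the vectors $(0,p_j)$ and $(1,p_j)$. Contracting $(0,p_4),\dots,(0,p_h)$ produces a Fano restriction, a contradiction.

(b) We use the dual form of Seymour's max-flow min-cut theorem [12]. Let $p$ be an element, not a coloop, of a simple binary matroid with no Fano minor. The theorem says that the maximum number of cocircuits that contain $p$ and are otherwise pairwise disjoint is one less than the size of a smallest circuit through $p$.

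Since $P$ is simple and has no Fano minor, two of its cocircuits meet exactly in $p$. Their indicator functions extend to the required functionals. If $p$ is a coloop, use the cocircuit $\{p\}$ twice. ∎

For a family $f=(f_p)_{p\in P}$ of functions on $V$, define
$$\Lambda(f)=\mathbb E_L\prod_{p\in P}f_p(Lp),$$
where $L:\mathbb F_2^m\to V$ is a uniformly random linear map. Write $\hat f_p(\xi)=\mathbb E_yf_p(y)(-1)^{\xi(y)}$ for $\xi\in V^*$. Call $(\xi_p)\in(V^*)^P$ a *flow* if $\sum_p\xi_p(v)p=0$ for all $v\in V$. Fourier expansion gives
$$\Lambda(f)=\sum_{\text{flows }\xi}\ \prod_p\hat f_p(\xi_p).\tag{3}$$

For $[0,1]$-valued families $f$ and $f'$ we also have
$$|\Lambda(f)-\Lambda(f')|\le\sum_p\|\hat f_p-\hat f'_p\|_\infty.\tag{4}$$
To see this, change one function at a time. When changing $f_p$, replace $L$ by $L+\phi(\cdot)u+\psi(\cdot)v$, with $\phi,\psi$ from Lemma 5(b) and $u,v$ uniform in $V$. For fixed $L$, the difference has the form
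$$\mathbb E_{u,v}(f_p-f_p')(Lp+u+v)\,a(u)\,b(v),\qquad |a|,|b|\le1.$$
By Cauchy–Schwarz and Parseval, its absolute value is at most $\|\hat f_p-\hat f'_p\|_\infty$.

The next lemma is the only place where large critical number is essential. As in Bogolyubov's argument, we annihilate the large Fourier coefficients. These coefficients depend on the elements being chosen, and Ramsey's theorem removes the circularity.

**Lemma 6.** For all $s$ and $\eta>0$ there is a $C$ with the following property. If $\chi(M)>C$, $V=\langle M\rangle$ and $A=M$, then there is an independent $s$-set $S\subseteq M$ such that, with $H=\langle S\rangle$,
$$|\Lambda(g_x)-\Lambda(E_Hg_x)|\le2|P|\eta\qquad\text{for all }x:I\hookrightarrow S.$$

*Proof.* Let $W_p(x)$ be the span of $\{\xi:|\hat g_{p,x}(\xi)|\ge\eta\}$. By Parseval its dimension is at most $\eta^{-2}$. If $x$ and $x'$ differ only in entry $i$, and $p\notin D_i$, then $g_{p,x'}$ is a translate of $g_{p,x}$. In that case
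$$W_p(x')=W_p(x).\tag{5}$$

An *$x$-flow* is a flow with $\xi_p\in W_p(x)$ for every $p$. Number the elements of each subspace of $V^*$ once and for all. The *label* of an $x$-flow records the number of $\xi_p$ in $W_p(x)$, for each $p$. There are at most $2^{|P|/\eta^2}$ labels.

Let $T$ be large in terms of $N,s,\eta$. Choose independent $v_1,\dots,v_T\in M$ successively, so that $v_j$ is annihilated by $W_p(x)$ for all $p$ and all $x:I\hookrightarrow\{v_1,\dots,v_{j-1}\}$. To ensure independence, also require $v_j$ to lie in a chosen complement of $\langle v_1,\dots,v_{j-1}\rangle$. Each step imposes at most $C=|P|T^t\eta^{-2}+T$ linear conditions, so the choice is possible.

An injection $x:I\hookrightarrow\{v_1,\dots,v_T\}$ is determined by its image and the linear order it induces on $I$. Colour each $t$-subset by the set of pairs (order, label) that arise from $x$-flows for injections $x$ with that image. By Ramsey's theorem there is a homogeneous set of size $t+s$. Let $S_0$ consist of its first $t$ elements and $S$ of the rest.

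We claim that if $x:I\hookrightarrow S$ and $\xi$ is an $x$-flow, then every $\xi_p$ vanishes on $H$. Move the entries of $x$ to the corresponding elements of $S_0$, one at a time, starting with the earliest. The induced order never changes. Suppose that a step changes entry $i$ and produces $x'$. By homogeneity there is an $x'$-flow $\xi'$ with the same label as $\xi$. By (5), the flow $\xi'-\xi$ is supported on $D_i$. By Lemma 5(a) it is zero.

It follows that $\xi$ is an $x^0$-flow for some $x^0:I\hookrightarrow S_0$. The elements of $S$ were chosen after those of $S_0$, so every $W_p(x^0)$ annihilates them. This proves the claim.

Now put $f_p=E_{W_p(x)^\perp}g_{p,x}$. Its Fourier transform is the restriction of $\hat g_{p,x}$ to $W_p(x)$. The claim and (3) give $\Lambda(f)=\Lambda(E_Hf)$. By (4), both $|\Lambda(g_x)-\Lambda(f)|$ and $|\Lambda(E_Hg_x)-\Lambda(E_Hf)|$ are at most $|P|\eta$. ∎

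*Proof of Theorem 1.* Put $\alpha=1-2^{1-k}$. The geometric Erdős–Stone theorem [3] says that a $P$-free subset of $\mathbb F_2^d\setminus\{0\}$ has size at most $(\alpha+o(1))2^d$. Fix $d$ so that every subset containing a fraction at least $\alpha+\varepsilon/4$ of the nonzero vectors contains a copy of $P$.

Let $Z\subseteq V$ have density at least $\alpha+\varepsilon/2$, and let $\Phi:\mathbb F_2^d\to V$ be a random linear map. With probability at least $\varepsilon/4$, the set $\Phi^{-1}(Z)$ contains such a fraction, and hence a copy of $P$. For each of the at most $2^{dm}$ linear injections $J:\mathbb F_2^m\to\mathbb F_2^d$, the map $\Phi J$ is uniform. Therefore
$$\Pr_L\big(L(P)\subseteq Z\big)\ge\gamma:=2^{-dm}\varepsilon/4.\tag{6}$$

Take $s$ from Lemma 4 with $\delta=\varepsilon/2$. Put $\beta=\frac14\gamma2^{-s|P|}s^{-t}$ and $\eta=\beta/|P|$. Take $C$, $S$ and $H$ from Lemma 6.

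Let $Z$ be the union of the cosets of $H$ in which $M$ has density at least $\varepsilon/2$. Then $Z$ has density at least $\alpha+\varepsilon/2$. Lemma 4 and (6) give
$$\sum_{x:I\hookrightarrow S}\Lambda(E_Hg_x)\ge\gamma2^{-s|P|}.$$
So some $x$ has $\Lambda(E_Hg_x)\ge4\beta$, and hence $\Lambda(g_x)\ge2\beta$.

For this $x$, the linear map $(z,q)\mapsto x(z)+Lq$ takes $N$ into $M$ with probability at least $2\beta$. Since the entries of $x$ are independent, it fails to be injective with probability at most $2^{t+m}/|V|$. As $|V|>2^C$, this is at most $\beta$ after increasing $C$. We obtain at least $\beta|V|^m$ embeddings, all equal to $x$ on $I$. ∎

## 3. Graphic and cographic matroids

To *merge* two coordinates $i,j$ of a pattern is to replace them by the single coordinate $z_i+z_j$. Merging preserves evenness. The following lemma is a form of the standard blow-up argument for Turán problems.

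**Lemma 7.** Suppose that $(z_i,z_j)$ takes at most three values on each member of $\mathcal F$. If the merged pattern $\mathcal F'$ is null, then so is $\mathcal F$.

*Proof.* Let $A\subseteq\mathbb F_2^n$ have density at least $2\delta$. Let $\rho(\mathcal F)$ be the probability that $y_p+x(F_p)\subseteq A$ for all $p$. Here the $y_p$ are uniform vectors, the entries of $x$ are uniform standard basis vectors, and all choices are independent. The tuple $x$ is injective with probability $1-o(1)$ as $n\to\infty$.

Take $s$ from Lemma 4 for $\mathcal F'$ and $\delta$. For any $s$-set $S$ of basis vectors, random $y_p$ satisfy the hypothesis of that lemma with probability at least $\delta^{|P|}$. Averaging its conclusion over the $y_p$ and over $S$ shows that, for large $n$, $\rho(\mathcal F')$ is at least a positive constant independent of $n$ and $A$.

Translate each $F_p$ so that $(z_i,z_j)\ne(1,1)$ on it. Condition on the $y_p$ and on all entries of $x$ other than $x_i,x_j$. If $x_i$ and $x_j$ are each successful choices for the merged coordinate of $\mathcal F'$, then together they are successful for $\mathcal F$. Cauchy–Schwarz gives $\rho(\mathcal F)\ge\rho(\mathcal F')^2$. For large $n$, some successful $x$ is therefore injective. ∎

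In particular, an even pattern whose members have at most three points is null. Indeed, we may merge until at most one coordinate remains, and evenness then forces all members to be singletons.

**Proposition 8.** Every even splitting of a graphic or cographic matroid is null.

*Proof. Graphic case.* A splitting $I$ of $M(G)$ is the forest of monochromatic edges of a vertex 2-colouring. Root each component of this spanning forest, and let $\sigma(v)\in\mathbb F_2^I$ be the path from the root to $v$. A fibre corresponds to the edges between two distinct components $T,T'$, so it is a subset of $\sigma(T)+\sigma(T')$.

We show by induction on $|I|$ that, for any forest, every even pattern whose members are subsets of this form is null. If the forest is a matching, each member has at most two points, and we are done.

Otherwise take adjacent edges $uv,vw$ of the forest. Deleting them divides their tree into three parts, so their coordinates take at most three values on each member. Merging these coordinates corresponds to identifying $u$ with $w$ and identifying the two edges. This gives an even pattern of the same form for a smaller forest. Apply induction and Lemma 7.

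*Cographic case.* Let $N=M^*(G)$ with $G$ connected. The zero-sum subsets of $N$ are the edge cuts of $G$. Hence $B=N\setminus I$ meets each nonempty cut in a positive even number of edges, and so $B$ is a spanning 2-edge-connected subgraph.

Call the edges of $I$ *chords*. Call a vertex set $U$ a *side* if exactly two edges of $B$ leave it. Let $\partial U\in\mathbb F_2^I$ be the set of chords leaving $U$.

Two edges of $B$ lie in the same fibre exactly when they leave a common side $U$, and their difference is then $\partial U$. Deleting from $B$ the $h\ge2$ edges of a non-singleton fibre leaves components $U_1,\dots,U_h$, joined in a cycle by those edges. Each $U_j$ is a side, and up to translation the fibre is
$$\{\partial U_1+\dots+\partial U_j:1\le j\le h\}.\tag{7}$$
Evenness says that $|\partial U|$ is even for every side $U$.

Fix $B$. We prove by induction on $|I|$ that the sets (7) form a null pattern for every set of chords with this parity property, allowing loops and parallel chords. If no side contains an end of a chord, all members are singletons. Otherwise let $U$ be a minimal side containing an end of a chord.

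No side $U'$ separates two chord ends lying in $U$. Suppose that one did. If $U\cup U'=V(G)$, then $U\setminus U'$ is a side. If not, submodularity of cuts and 2-edge-connectivity show that $U\cap U'$ is a side. Both cases contradict minimality.

Since $|\partial U|$ is even, $U$ contains at least two chord ends, counted with multiplicity. Take two, at vertices $u$ and $u'$. If they belong to the same chord, its coordinate vanishes on all the sets (7). We delete that chord and use induction.

Otherwise they belong to distinct chords $uv$ and $u'w$. In every cycle $U_1,\dots,U_h$, the vertices $u,u'$ lie in the same component. Going around the cycle in (7), the pair of chord coordinates therefore changes at most three times, so it takes at most three values. Merging these coordinates amounts to replacing the two chords by $vw$, which preserves the parity property. Apply induction and Lemma 7. ∎

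## 4. From hypercube constructions to large critical number

We now construct sets of large critical number that inherit the forbidden patterns of a given subset of the hypercube. Hamming balls play a role similar to that in Ruzsa's niveau sets and in [4]. Step 2 adapts the idea of tiling by random shifts (see [7]), and Step 3 uses Erdős's deletion method.

**Proposition 9.** Let $b,g\ge2$ and $C\ge1$ be integers, let $0<\varepsilon<1$, and let $n$ be sufficiently large. For every $A_0\subseteq\mathbb F_2^n$ of density $a$, there are a space $V$, sets $X\subseteq V\setminus\{0\}$ and $A\subseteq V$, and maps $\pi_1,\dots,\pi_b$ from $X$ to the standard basis of $\mathbb F_2^n$, with these properties.

(i) $\chi(X)>C$, and $A$ has density at least $(1-\varepsilon)a^b$ in $V$.

(ii) Every nonempty $J\subseteq X$ with $|J|\le g$ is independent and satisfies $\sum_j|\pi_j(J)|>(b-1)|J|$.

(iii) Let $J$ be as in (ii), and let $F\subseteq\mathbb F_2^J$ be nonempty. If $A$ contains a translate of $\{\sum_{x\in J}z_xx:z\in F\}$, then for every $j$ the set $A_0$ contains a translate of $\{\sum_{x\in J}z_x\pi_j(x):z\in F\}$.

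*Proof.* Write $|v|$ for Hamming weight and $h$ for the binary entropy function. Put $R=gC$. Choose $\tau\in(0,1/2)$ with $(\tau/(1-\tau))^R>1-\varepsilon$, and then an integer $\kappa$ with $\kappa(1-h(\tau))>b$. Put
$$D=\kappa n,\qquad V=\mathbb F_2^D,\qquad U=(\mathbb F_2^n)^b.$$
Let $B^+$ and $B^-$ be the balls about $0$ in $V$ of radii $\lfloor\tau D\rfloor$ and $\lfloor\tau D\rfloor-R$. Standard binomial estimates give
$$|B^+|\le2^{h(\tau)D},\qquad |B^-|/|B^+|\to(\tau/(1-\tau))^R.\tag{8}$$

Call a linear map $V\to\mathbb F_2^C$ *sparse* if it is nonzero on at most $2^C\gamma D$ standard basis vectors, where $0<\gamma<2^{-C-1}$. There are at most $2^{(h(2^C\gamma)+C2^C\gamma)D}$ sparse maps. Fix $\gamma$, independently of $n$, so small that this is at most $\exp(4^{-C-1}n)$.

**Step 1: a code.** There is a linear map $K:U\to V$ with the following properties.

* **(K1)** The set $B^*=B^-\setminus\bigcup_{z\ne0}(B^++Kz)$ has size at least $(1-\varepsilon)|B^+|$.
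* **(K2)** For every sparse $w$, each of the $b$ blocks of $U$ has at least $2^{-C-1}n$ standard basis vectors in $\ker(wK)$.

Choose $K$ uniformly at random. A given point of $B^-$ lies outside $B^*$ with probability at most $|U||B^+|/|V|=o(1)$. By Markov's inequality and (8), (K1) holds with probability $1-o(1)$.

For fixed $w$, the basis vectors of $U$ lie in $\ker(wK)$ independently, each with probability at least $2^{-C}$. By Hoeffding's inequality, a given block fails with probability at most $\exp(-2\cdot4^{-C-1}n)$. A union bound shows that (K2) also holds with probability $1-o(1)$.

Fix such a $K$. Since $B^*$ is nonempty,
$$|Kz|>R\qquad\text{for all }z\ne0.\tag{9}$$

**Step 2: a separated tiling.** There is a set $Y\subseteq V$ with $|Y|\ge(1-\varepsilon)|V|/|U|$ and
$$|y+y'+Kz|>R\qquad\text{for all }y,y'\in Y,\ z\ne0.\tag{10}$$

Order $V$ uniformly at random. Let $v(y)$ be the first element of $y+B^++K(U)$, and put
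$$Y=\{y:y+v(y)\in B^*\}.$$
The vector $y+v(y)$ is uniform on $B^++K(U)$. So (K1) gives $\Pr(y\in Y)\ge(1-\varepsilon)/|U|$, and some ordering gives the required size.

Suppose that $y,y'\in Y$ and $y'=y+Kz+u$, with $z\ne0$ and $|u|\le R$. By symmetry, assume that $v(y)$ is no later than $v(y')$. We have
$$y'+v(y)\in B^-+u+Kz\subseteq B^++Kz.$$
This forces $v(y')=v(y)$. It then shows that $y'+v(y')\notin B^*$, a contradiction. This proves (10).

**Step 3: the set $X$.** A *sample* consists of the following independent random choices.

* A vector $\pi=(\pi_1,\dots,\pi_b)\in U$ whose blocks are independent uniform standard basis vectors of $\mathbb F_2^n$.
* A sum $u$ of $C$ independent vectors, each of which is $0$ with probability $1/2$ and is otherwise a uniform standard basis vector of $V$.

The *value* of the sample is $x=K\pi+u$. We claim that every linear map $w:V\to\mathbb F_2^C$ satisfies
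$$\Pr(w(x)=0)\ge q:=2^{-(C+1)b}(\gamma/2)^C.\tag{11}$$

Call a vector of $\mathbb F_2^C$ *popular* if it is the image under $w$ of at least $\gamma D$ standard basis vectors. Let $Z$ be the span of the popular vectors. Composing $w$ with an endomorphism of $\mathbb F_2^C$ whose kernel is $Z$ gives a sparse map. By (K2), $w(K\pi)\in Z$ with probability at least $2^{-(C+1)b}$. Each element of $Z$ is a sum of at most $C$ popular vectors, so it equals $w(u)$ with probability at least $(\gamma/2)^C$. This proves (11).

Take $\lambda n$ independent samples, where $\lambda$ is a fixed integer with $\lambda q/8>C\kappa$. There are $2^{C\kappa n}$ maps $w$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ every $w$ annihilates the values of at least $\lambda qn/2$ samples.

Call a set of $k$ samples, $1\le k\le g$, *bad* if their vectors $\pi$ together use at most $(b-1)k$ basis vectors of $U$. For this to happen, at least $k$ of the $bk$ choices must repeat an earlier choice. This has probability at most $2^{bk}(k/n)^k$, so the expected number of bad sets is $O(1)$.

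We may therefore fix an outcome in which, after all members of bad sets are deleted, every $w$ still annihilates a remaining value. Let $X$ be the set of remaining values.

Suppose that the values of $k$ remaining samples sum to zero, where $1\le k\le g$. Then $|K(\sum\pi)|=|\sum u|\le R$, so $\sum\pi=0$ by (9). Every basis vector used is then used at least twice. At most $bk/2\le(b-1)k$ are used, so the set is bad, a contradiction.

In particular, the remaining values are nonzero and distinct. So $\pi(x)$, $\pi_j(x)$ and $u(x)$ are well defined for $x\in X$. We have proved (ii) and $\chi(X)>C$.

**Step 4: the set $A$.** Put $A=Y+K(A_0^b)$. By (10), the sets $Y+Kz$ are pairwise disjoint, which gives (i).

For (iii), translate $F$ so that $0\in F$. Write the point of $A$ corresponding to $0$ as $y+Ks$, with $y\in Y$ and $s\in A_0^b$. For each $z\in F$ there are $y'\in Y$ and $s'\in A_0^b$ with $y+Ks+\sum z_xx=y'+Ks'$. Thus
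$$y+y'+K\Big(s+s'+\sum z_x\pi(x)\Big)=\sum z_xu(x).$$
The right side has weight at most $R$. By (10), $s+\sum z_x\pi(x)=s'\in A_0^b$. Taking block $j$ proves (iii). ∎

We will apply the proposition through the matroid
$$M_0=(\{0\}\times X)\cup(\{1\}\times A)\subseteq\mathbb F_2\oplus V.\tag{12}$$
It has critical number greater than $C$, and it occupies a fraction at least $\frac12(1-\varepsilon)a^b$ of $\mathbb F_2\oplus V$. Passing to its span can only increase this fraction. If $N\subseteq M_0$ and $|N|\le g$, then (ii) shows that $N\cap(\{0\}\times X)$ is a splitting of $N$.

## 5. Proof of Theorem 2

Suppose that $N$ has no null splitting. For each splitting $I$ there is a $\delta_I>0$ such that, for every $n$, some subset of $\mathbb F_2^n$ of density at least $\delta_I$ does not contain the pattern of $I$. Intersecting random translates of these sets gives a set $A_0$ of density at least $\delta=\prod_I\delta_I$ that contains none of these patterns.

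Apply Proposition 9 with $b=g=\max(2,|N|)$, $\varepsilon=1/2$ and arbitrary $C$. Suppose that $M_0$ contains a copy of $N$, and let $I$ be the splitting formed by the elements that lie in $X$. It is nonempty, since an empty splitting is null. By (ii),
$$\sum_j|\pi_j(I)|>(b-1)|I|\ge b(|I|-1).$$
So some $\pi_j$ is injective on $I$. Applying (iii) to every fibre, with this same $j$, shows that $A_0$ contains the pattern of $I$. This is a contradiction.

Hence $M_0$ is $N$-free, and $\theta(N)\ge\delta^b/4>0$. This proves part 1.

Part 2 follows from part 1 and the case $k=1$ of Theorem 1. If $N$ itself is independent, use the empty splitting. Graphic and cographic matroids have no Fano minor, and null splittings are even. So part 3 follows from part 2 and Proposition 8. ∎

## 6. Proof of Theorem 3

### Part 1: the lower bound

Let
$$A_0=\{y\in\mathbb F_2^n:|y|\not\equiv0\pmod{d+1}\}.$$
Its density tends to $d/(d+1)$. It contains no $d$-dimensional subcube, since such a subcube has $d+1$ consecutive weights.

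Apply Proposition 9 with $b=2$ and $g=|N_{c,t}|$. Regard $V\subseteq V_0=\mathbb F_2\oplus V$ as subspaces of $V_1=\mathbb F_2^{c-2}\oplus V_0$. As in [4], put $M=M_0\cup(V_1\setminus V_0)$. Then $\chi(M)>C$, and $M$ has density at least
$$1-2^{2-c}+2^{1-c}(1-\varepsilon)\Big(\frac d{d+1}\Big)^2-o(1).$$
Since $C$ and $\varepsilon$ are arbitrary, it suffices to show that $M$ is $N_{c,t}$-free.

Suppose that $N\subseteq M$ is a copy, with span $E$. Write $N=J\cup(E\setminus E_0)$, where $J$ is a basis of the $t$-dimensional subspace $E_0$. The space $E_1=E\cap V$ has dimension at least $t$, and $N\cap E_1\subseteq X$ is independent. If $E_1\not\subseteq E_0$, then $E_1\setminus E_0\subseteq N$ contains an affine plane, which is dependent. Hence $E_1=E_0$.

It follows that $J\subseteq X$ and $E+V=V_1$. So $E\cap(V_0\setminus V)$ is a coset of $E_0$ contained in $N$, and $A$ contains a translate of $\langle J\rangle$. By (ii), $|\pi_j(J)|\ge d$ for some $j$. By (iii), $A_0$ contains a $d$-dimensional subcube, a contradiction.

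### Part 1: the strict upper bound

We use the stability theorem of Liu, Luo, Nelson and Nomoto [8], followed by an averaging argument like theirs. For $\chi(N)=c$ and $\zeta>0$, the theorem gives $\delta>0$ and $r_0$ with the following property. Every $N$-free matroid $M$ of rank $r\ge r_0$ and density at least $1-2^{1-c}-\delta$ differs in fewer than $\zeta2^r$ points from the complement of some subspace $H$ of codimension $c-1$.

Take $N=N_{c,t}$ and $\zeta=2^{-t-2c}$. Suppose that $M\cap H$ contains an independent $t$-set $J$. Fix a basis of $\langle M\rangle/H$, and choose independent uniform representatives $y_1,\dots,y_{c-1}$ of its elements.

There are fewer than $2^{t+c-1}$ linear combinations of $J$ and the $y_i$ that lie outside $H$. Each is uniform in a nontrivial coset of $H$, so it misses $M$ with probability at most $2^{c-1}\zeta$. With positive probability they all lie in $M$. This gives a copy of $N$, a contradiction.

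Thus $r(M\cap H)<t$, and $\chi(M)\le c+t-2$. Matroids of rank below $r_0$ have critical number below $r_0$. Therefore $\theta(N_{c,t})\le1-2^{1-c}-\delta$.

As $t\to\infty$, the lower bounds tend to $1-2^{1-c}$, which no $\theta(N_{c,t})$ attains. So infinitely many values occur.

### Part 2

Let $t\ge4$ and $d=\lfloor t/2\rfloor+1$. In $\mathbb F_2^t\oplus\mathbb F_2^3$, let $N$ consist of the standard basis $I$ of the first summand and the vectors
$$(z;1,\omega_1,\omega_2)\qquad\text{with }|z|\equiv\omega_1\omega_2\pmod2.$$
Then $I$ is an even splitting. Its four fibres are affine spaces of dimension $t-1\ge3$.

This is the only splitting. A functional defining a splitting must equal $1$ on all four affine spaces, since otherwise it vanishes on an affine plane in $N$. Each element of $I$ is a sum of four points, one from each of these spaces. So the functional vanishes on $I$.

Apply Proposition 9 with $b=2$, $g=|N|$ and
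$$A_0=\{y:|y|\not\equiv0,1\pmod d\}.$$
If $N$ embeds in $M_0$, then (ii) and (iii) show that $A_0$ contains all vertices of one parity in some $d$-dimensional subcube. The weights of that subcube include two consecutive integers congruent to $0$ and $1$ modulo $d$. One of them has the given parity, a contradiction.

Hence $\frac12(1-2/d)^2\le\theta(N)\le\frac12$, where the upper bound comes from (1). Let $t\to\infty$.

### Part 3

The regular matroid $R_{10}$ consists of the ten vectors of weight three in $\mathbb F_2^5$. In a suitable basis it is
$$\{e_1,e_2,e_3,e_4\}\cup\{e_5+e_i+e_j:1\le i<j\le4\}.$$
The splitting $\{e_1,\dots,e_4\}$ is even. Its only fibre is the set $\mathcal D$ of the six vectors of weight two in $\mathbb F_2^4$.

**The pattern $\mathcal D$ is not null.** This follows from the daisy construction of Ellis, Ivan and Leader [2], which we recall. For each $k\le n$, choose $v_1,\dots,v_n\in\mathbb F_2^k$ so that at least a quarter of the $k$-subsets of $[n]$ index bases. A random choice shows that this is possible, since $\prod_{i\ge1}(1-2^{-i})>1/4$. Take these $k$-subsets for all $k$ in one residue class modulo 5. For some class, the resulting subset of $\mathbb F_2^n$ has density at least $1/20$.

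In a copy of $\mathcal D$, the six weights have the form $w+\sigma_i+\sigma_j$ with $\sigma_i=\pm1$. If they are congruent modulo 5, then they are equal, and so all the $\sigma_i$ are equal. The copy therefore consists of a $(k-2)$-set $T$ together with each pair from a disjoint 4-set. Taking the quotient by $\langle v_i:i\in T\rangle$ would give four pairwise independent vectors in $\mathbb F_2^2$. This is impossible.

**A graph with a unique even splitting.** Let $G_0$ be the bipartite graph on two copies of $\mathbb F_2^6\times\mathbb F_2$ in which $(i,a)$ on the left is adjacent to $(j,a')$ on the right when $a+a'=i\cdot j$. It has 256 vertices and is 64-regular. Its biadjacency matrix is orthogonally equivalent to the direct sum of the all-ones matrix and a Hadamard matrix, both of order 64. So its second largest adjacency eigenvalue is 8.

Form $G$ by adding, on each side, the matching edges $(i,0)(i,1)$. The left–right colouring makes this matching a splitting of $M(G)$. Each fibre consists of two edges that form a 4-cycle with two matching edges. Hence the splitting is even.

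Consider any colouring that gives an even splitting. Let $\Delta$ be the set of vertices where it differs from the left–right colouring. After exchanging the colours if necessary, $|\Delta|\le128$. The edges of $G_0$ leaving $\Delta$ are monochromatic, so they form a forest and number at most 255. The spectral bound on edge expansion gives at least $(64-8)|\Delta|/2$ such edges. Hence $|\Delta|\le9$.

Suppose that $u\in\Delta$. Choose $u'\notin\Delta$ on the same side and in a different matched pair. The vertices $u,u'$ have the same neighbour in 32 of the pairs on the opposite side, and different neighbours in the other 32. Choose one pair of each kind avoiding $\Delta$. These give a 5-cycle through $u$ and $u'$ whose only bichromatic edges are the two at $u'$. This contradicts evenness. So $\Delta=\varnothing$, and the matching is the only even splitting.

**The example.** Attach four copies of $M(G)$ to $R_{10}$ by parallel connection, identifying $e_i$ with a matching edge of the $i$th copy. The resulting matroid $N$ is simple and regular.

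The functionals defining the even splittings above vanish on the shared elements, so they extend to one functional on $\langle N\rangle$. Its kernel meets $N$ in the union $I$ of the four matchings, which is independent. The contraction $N/I$ is the direct sum of the contractions of the five pieces. Its fibres are therefore the fibres of those pieces, and $I$ is an even splitting.

Any even splitting of $N$ restricts to an even splitting of each copy of $M(G)$, so it contains $e_1,\dots,e_4$. Its functional is then constant on the other six elements of $R_{10}$. The constant is $1$, because $R_{10}$ is dependent. Thus one fibre contains a translate of $\mathcal D$, and the splitting is not null.

So $N$ has no null splitting, and Theorem 2(1) gives $\theta(N)>0$. ∎
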